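\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Lm}{Lemma}
\newtheorem{Thm}[Lm]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\def\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\Sc{S^1}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\Ind}{\mathbf{I}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\title{Uniform synchronization of random double rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorodetski and Kleptsyn found when a random double rotation of the circle synchronizes pairs of orbits, and conjectured that its topological attractor is a Cantor set if the pieces are arcs. We disprove this conjecture for every arc and every irrational angle: the attractor is almost surely one point, so the whole circle synchronizes at once. For almost every angle we find the exact order of the diameter of the image of the circle, and show that their criterion is also the criterion of uniform synchronization for all sets with regular boundary. Neither the regularity nor the restriction on the angle can be omitted from the last statement.
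\end{abstract}

\maketitle

\section{Introduction}

A random dynamical system synchronizes if orbits driven by the same noise come together. For projective maps this follows from Furstenberg's work on random matrix products~\cite{Fur}. For circle homeomorphisms it was established by Antonov~\cite{A} and by Kleptsyn and Nalskii~\cite{KN}; see~\cite{M} for a general theory. A homeomorphism maps the circle onto itself, so in these results some points always escape the contraction. For non-invertible maps one can ask for more: does the image of the \emph{entire} phase space become small?

We study this question for double rotations, the piecewise isometries that rotate a set $A\subset\Sc$ by one angle and its complement by another (see~\cite{BK,SIA} for their deterministic dynamics). Gorodetski and Kleptsyn~\cite{GK} alternated such a map with independent uniform rotations. Their main theorem says that any two orbits spend almost all of their time close together, provided that a certain integral associated with $A$ diverges, as it does when $A$ is an arc. On the basis of simulations and heuristics they expected that the image of the whole circle nevertheless stays spread out, and conjectured that the topological attractor is a Cantor set. Volk~\cite{V} considered a different noise, a Bernoulli choice between a fixed rotation and a double rotation. He proved that the attractor then has zero measure, and posed the same problem for that model. We know of no other progress on the conjecture.

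In this paper we show that, for the system of~\cite{GK}, the attractor is a single point whenever $A$ is a finite union of arcs without symmetries. Thus the synchronization theorem of~\cite{GK} holds for these sets with a supremum over all pairs of points inside the time average. For almost every angle, the mean diameter of the $n$th image of the circle has order $1/\log n$, a decay slow enough to be missed numerically. We also extend the result to sets with infinite boundary, and give examples that delimit this extension.

From~\cite{GK} we take the description of the difference of two orbits as a delayed simple random walk. Lemma~\ref{l:gaps} adapts the empty interval method for coalescing particles on a line~\cite{DbA}; the line is here an orbit of a rotation, and its sites are thickened to short arcs. The lemma implies that the attractor can be covered by $O(\log(1/\eps))$ arcs of length $\eps$ on average, for a sequence of scales~$\eps$. We then compare two distant scales and find that the best constant in this bound is at most two thirds of itself.

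\section{Main Results}

\subsection{General setting}

Let $\Sc=\mathbb{R}/\Z$. We write $|E|$ for Lebesgue measure and $\|z\|=\dist(z,0)$. Given a Borel set $A\subset\Sc$ and an angle $v$, which is \emph{irrational} unless stated otherwise, put
$$
f(x)=x+v\,\Ind_A(x),\qquad f_u(x)=f(x)+u .
$$
For a sequence $w=(w_i)$ of independent uniform points of $\Sc$, let
$$
F^n_w=f_{w_n}\circ\dots\circ f_{w_1},\qquad F^n_{w,rev}=f_{w_1}\circ\dots\circ f_{w_n},\qquad
X(w)=\bigcap_n\overline{F^n_{w,rev}(\Sc)} .
$$
The nonempty compact set $X(w)$ is the \emph{topological attractor}. Probability spaces are completed, so that projections of Borel sets are events.

The \emph{displacement function} $\varphi(z)=\varphi_A(z)=|A\triangle(A+z)|$ is even and continuous. If it vanishes only at $0$, then $A$ is said to have \emph{no translational symmetries}. For such a set, \cite[Theorem~1]{GK} states that the condition
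\begin{equation}\label{eq:div}
\int_{\Sc}\frac{dz}{\varphi_A(z)}=+\infty
\end{equation}
implies, for each pair $x,y$, that $\frac1N\sum_{n=1}^N\dist(F^n_w(x),F^n_w(y))\to0$ almost surely. It is also shown there that~\eqref{eq:div} is necessary for this, and that under~\eqref{eq:div} the images of Lebesgue measure by $F^n_{w,rev}$ converge to the Dirac mass at a random point $L(w)\in X(w)$.

\begin{Def}
The system is \emph{uniformly synchronizing} if the following equivalent properties hold:
\begin{enumerate}
\item[(a)] $X(w)$ is almost surely a single point;
\item[(b)] $\E\diam F^n_w(\Sc)\to0$ as $n\to\infty$;
\item[(c)] almost surely, $\frac1N\sum_{n=1}^N\sup_{x,y}\dist(F^n_w(x),F^n_w(y))\to0$ as $N\to\infty$.
\end{enumerate}
\end{Def}

The equivalence is standard; compare~\cite{MM}. Indeed, $F^n_w$ and $F^n_{w,rev}$ have the same law, so the expectation in (b) decreases to $\E\diam X$. Moreover, $F^n_w(\Sc)$ lies in the image of the circle under the last $m$ maps. By the ergodic theorem, the upper limit in (c) is therefore at most $\E\diam F^m_w(\Sc)$ for every $m$. Finally, (c) gives (b) on taking expectations.

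\subsection{Finite unions of arcs, uniform synchronization}

By a \emph{finite union of arcs} we mean a union of $l\ge1$ disjoint arcs with $2l$ distinct endpoints. Each endpoint may or may not belong to the set.

\begin{Thm}\label{t:main}
Let $A$ be a finite union of arcs with no translational symmetries, and let $v$ be any irrational angle. Then the system is uniformly synchronizing. In particular, $X(w)=\{L(w)\}$ almost surely.
\end{Thm}

A single arc has no translational symmetries. Hence \cite[Conjecture~1]{GK}, which asserts that $X(w)$ is then almost surely a Cantor set, fails for all values of the parameters.

\begin{Rem}
The time average in (c) cannot be removed. As noted in~\cite{GK}, the distance between $F^n_w(x)$ and $F^n_w(y)$ does not tend to zero unless $x-y\in\Z v$.
\end{Rem}

\subsection{Regular sets, the speed of synchronization}

The attractor is sensitive to the topological boundary of $A$, which we measure by
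$$
\beta(\eps)=\beta_A(\eps)=|\partial A+[0,\eps]|,\qquad \eps\ge0.
$$
This is the probability that a uniformly placed closed arc of length $\eps$ meets $\partial A$. In particular, $\varphi(z)\le\beta(\|z\|)$.

\begin{Def}
A Borel set $A\ne\emptyset,\Sc$ is \emph{regular} if $\beta(\|z\|)\le C_0\varphi(z)$ for some $C_0$ and all $z$. For a regular set we put
$$
I(\eps)=\int_\eps^{1/2}\frac{dz}{\beta(z)} .
$$
\end{Def}

Replacing $\beta$ with $\varphi$ changes $I$ by a bounded factor, so~\eqref{eq:div} means that $I(\eps)\to\infty$ as $\eps\to0$. The sets of Theorem~\ref{t:main} are regular, since for them
\begin{equation}\label{eq:arcs}
\varphi(z)=\beta(\|z\|)=r\|z\|\quad\text{near } z=0,\qquad r=\#\partial A .
\end{equation}

Let $q_1<q_2<\dots$ be the denominators of the continued fraction convergents of $v$; we call them simply \emph{denominators}. The condition
\begin{equation}\label{eq:K}
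\sup_k \tfrac1k\log q_k<\infty
\end{equation}
holds for all $v$ of bounded type, and for Lebesgue-almost every $v$~\cite{Kh}.

\begin{Thm}\label{t:rate}
Let $A$ be regular and let $v$ satisfy~\eqref{eq:K}. There are $c,C>0$ such that for all $n\ge4$ and $1/n\le\delta\le1/4$
\begin{equation}\label{eq:tail}
c\,\frac{I(\delta)}{I(1/n)}\le\P\bigl(\diam F^n_w(\Sc)>\delta\bigr)\le C\,\frac{I(\delta)}{I(1/n)},
\end{equation}
and
\begin{equation}\label{eq:mean}
\frac{c}{I(1/n)}\le\E\diam F^n_w(\Sc)\le\frac{C}{I(1/n)} .
\end{equation}
In particular, the system is uniformly synchronizing if and only if~\eqref{eq:div} holds. The lower bounds are valid for every irrational $v$.
\end{Thm}

For the sets of Theorem~\ref{t:main}, the orders of magnitude in~\eqref{eq:tail} and~\eqref{eq:mean} are $\log(1/\delta)/\log n$ and $1/\log n$.

\subsection{Synchronization that is not uniform}

One might now expect~\eqref{eq:div} to imply uniform synchronization for all Borel sets, or at least for all regular sets and all irrational angles. Both statements are false.

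\begin{Thm}\label{t:ex}
\begin{enumerate}
\item[(i)] There is an open set $A$ with no translational symmetries, satisfying~\eqref{eq:div}, such that the system is not uniformly synchronizing for any irrational~$v$.
\item[(ii)] There are a regular set $A$ satisfying~\eqref{eq:div} and an irrational $v$ such that the system is not uniformly synchronizing.
\end{enumerate}
\end{Thm}

So the discrepancy between topological and measurable limit behavior predicted in~\cite{GK} does occur, although not for arcs.

\section{Proofs}

It is convenient to rotate the set $A$ rather than the points. Let $u_1,u_2,\dots$ be independent and uniform, and put
$$
g_u(x)=x+v\,\Ind_A(x-u),\qquad G^n=g_{u_n}\circ\dots\circ g_{u_1},\qquad Y_n=G^n(\Sc).
$$
Then $G^n(x)=F^n_w(x-u_1)$, where $w_i=u_i-u_{i+1}$ for $i<n$ and $w_n=u_n$. Hence $Y_n$ has the law of $F^n_w(\Sc)$. This law is rotation invariant, and the expectation of an inclusion-increasing function of $Y_n$ is nonincreasing in $n$. Define
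$$
N_n(\eps)=\frac{\P(Y_n\cap[0,\eps]\ne\emptyset)}{\eps}=\frac{\E|Y_n+[0,\eps]|}{\eps},\qquad N(\eps)=\lim_{n\to\infty}N_n(\eps).
$$
If the circle is divided into closed arcs of length $\eps$, then $N_n(\eps)$ is the mean number of those that meet $Y_n$.

As in~\cite{GK}, the difference $G^n(x)-G^n(y)$ is a Markov chain. It moves from $z$ to each of $z\pm v$ with probability $|A\setminus(A+z)|=\varphi(z)/2$, and otherwise stays at $z$. Its transition operator is
\begin{equation}\label{eq:P}
\mP\psi(z)=\psi(z)+\tfrac12\varphi(z)\bigl(\psi(z+v)-2\psi(z)+\psi(z-v)\bigr).
\end{equation}

We use three classical facts on continued fractions~\cite{Kh,H}. First, $q_{k+2}\ge2q_k$. Second, if $q$ is a denominator, the points $0,v,\dots,(q-1)v$ are at mutual distances at least $1/(2q)$. Third, for a denominator $q$ and a function $h$ of bounded variation on $\Sc$, the Denjoy--Koksma inequality holds:
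$$
\Bigl|\sum_{j=0}^{q-1}h(z+jv)-q\int h\Bigr|\le\Var h\qquad\text{for all }z .
$$

Until the proof of Theorem~\ref{t:ex}, the set $A$ is regular, and $c,C$ denote positive constants depending only on $A$ and $v$. If $S\neq\emptyset$ and the arcs complementary to $\overline S$ have lengths $\lambda_i$, then for $\eps>0$
\begin{equation}\label{eq:thick}
|S+[0,\eps]|=|\overline S|+\sum_i\min(\lambda_i,\eps).
\end{equation}
Thus $\beta$ is concave and nondecreasing, and $\beta(\eps)\ge\eps$ on $[0,1]$; regularity gives $\beta(0)=0$. The numbers $s_j=2^j\beta(2^{-j})\ge1$ are nondecreasing. Therefore the sums $I_j=\sum_{i=1}^j1/s_i$ satisfy $I_j\le j$ and $I_{Mj}\le MI_j$ for integers $M\ge1$, and $cI_j\le I(2^{-j})\le I_j$ for $j\ge2$. For $\eps\le1/4$ we have
\begin{equation}\label{eq:I}
I(\eps)\le\log\frac1\eps,\qquad I(\eps^M)\le CM\,I(\eps),\qquad \frac1{\beta(\eps)}\le\frac{2I(\eps)}{\eps},
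\end{equation}
the last inequality by integration over $[\eps,2\eps]$.

Theorems~\ref{t:main} and~\ref{t:rate} rest on two lemmas. The first concerns the whole image of the circle. We set $\diam\emptyset=0$.

\begin{Lm}\label{l:gaps}
Let $Y=Y_\tau$, where $\tau$ is uniform on $\{0,\dots,n-1\}$ and independent of $(u_i)$. Let $q\ge4$ be a denominator, let $0<\eps\le1/(4q)$, and put
$$
V=\P(Y\cap[0,\eps]\ne\emptyset),\qquad W=\E\,\beta\bigl(\diam(Y\cap[0,\eps])\bigr).
$$
Then, with a constant $C_1$ depending only on $A$,
$$
V\le\frac1q+C_1\,q\,I(1/q)\Bigl(W+\frac1n\Bigr).
$$
\end{Lm}

\begin{proof}
Let $J_i=[0,\eps]+iv$ and $E_i=Y\cap J_i$. Call the index $i$ \emph{occupied} if $E_i\ne\emptyset$. Let $h_\ell$ be the probability that at least one of $1,\dots,\ell$ is occupied, with $h_0=0$, and put
$$
d_\ell=h_{\ell+1}-h_\ell,\qquad \gamma_\ell=d_{\ell-1}-d_\ell .
$$
By rotation invariance, $d_\ell$ is the probability that $0$ is the only occupied index among $0,\dots,\ell$. It is also the probability that $\ell$ is the only one. Consequently, $\gamma_\ell$ is the probability that the occupied indices among $0,\dots,\ell$ are exactly $0$ and $\ell$. So $d_\ell$ is nonincreasing, $d_{q-1}\le h_q/q\le 1/q$, and
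\begin{equation}\label{eq:Vsum}
V=d_0\le\frac1q+\sum_{\ell=1}^{q-1}\gamma_\ell .
\end{equation}

Let $u$ be uniform and independent of $Y$, and let $h'_\ell$ be the probability that $g_u(Y)$ meets $J_1\cup\dots\cup J_\ell$. Since $g_u(Y)$ has the law of $Y_{\tau+1}$, we have $h'_\ell\ge h_\ell-1/n$. On the other hand, if this event occurs, then one of $1,\dots,\ell-1$ is occupied, or $E_0-u$ meets $A$, or $E_\ell-u$ meets the complement of $A$.

Fix $Y$. For each occupied $i\in\{0,\ell\}$ choose $y_i\in E_i$. Outside a set of $u$ of measure at most $\beta(\diam E_i)$, the function $\Ind_A$ is constant on $E_i-u$, and it suffices to test the point $y_i$. The events $y_0-u\in A$ and $y_\ell-u\notin A$ have probabilities $|A|$ and $1-|A|$. When both points are present, the union of these events has probability $1-\varphi(y_\ell-y_0)/2$. With $\varphi_\ell=\min_{|s|\le\eps}\varphi(\ell v+s)$, we obtain
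$$
h'_\ell\le h_{\ell-1}+|A|d_\ell+(1-|A|)d_\ell+\bigl(1-\tfrac12\varphi_\ell\bigr)\gamma_\ell+2W
=h_\ell-\tfrac12\varphi_\ell\gamma_\ell+2W .
$$
Hence $\varphi_\ell\gamma_\ell\le4W+2/n$.

For $1\le\ell<q$ we have $\eps\le\|\ell v\|/2$, and so $\varphi_\ell\ge\beta(\|\ell v\|/2)/C_0$. The separation of the points $\ell v$ and~\eqref{eq:I} give
$$
\sum_{\ell=1}^{q-1}\frac1{\varphi_\ell}\le2C_0\sum_{i=1}^{q}\frac1{\beta(i/(4q))}\le 24C_0\,q\,I\Bigl(\frac1{4q}\Bigr)\le Cq\,I(1/q).
$$
It remains to substitute into~\eqref{eq:Vsum}.
\end{proof}

The second lemma concerns two orbits. Its uniformity in the starting point and the value of its leading constant will both matter.

\begin{Lm}\label{l:two}
Let $\psi$ be a Borel function with $0\le\psi\le a\varphi$, where $a\ge0$ has bounded variation. Let $q\ge4$ be a denominator, let $m\ge1$, and put
$$
\bar a=\int a+\frac{\Var a}{q},\qquad \rho=\bar a\Bigl(\frac1{2I(1/q)}+\frac{12q^2}{m}\Bigr).
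$$
Then
$$
\sum_{n=0}^{m-1}\mP^n\psi(z)\le m\rho\quad\text{for all }z,\qquad\text{and}\qquad
\sum_{n=0}^{m-1}\mP^n\psi(v)\le\frac{2m\rho}{q}.
$$
\end{Lm}

\begin{proof}
Write $I=I(1/q)$ and $b(z)=1/\beta(\max(\|z\|,1/q))$. Then
$$
b\varphi\le1,\qquad q\int b=2qI+\frac2{\beta(1/q)},\qquad \Var b\le\frac2{\beta(1/q)}\le4qI .
$$
By the Denjoy--Koksma inequality, the sum of $b$ over any $q$ consecutive points $z+jv$ lies between $2qI$ and $10qI$, and the sum of $a$ is at most $q\bar a$. So all such sums of the function $\xi=a-\frac{\bar a}{2I}b$ are nonpositive. Averaging $q$ of them, we get $\sum_j\pi_j\xi(z+jv)\le0$, where $\pi_j=\max(q-|j|,0)/q^2$.

The numbers $\omega_j=\sum_i\pi_i|j-i|-|j|$ lie in $[0,q]$, vanish for $|j|\ge q$, and satisfy $\frac12(\omega_{j+1}-2\omega_j+\omega_{j-1})=\pi_j-\Ind_{\{0\}}(j)$. Let $\chi(z)=\sum_j\omega_j\xi(z+jv)$. Then $-10q^2\bar a\le\chi\le2q^2\bar a$, and by~\eqref{eq:P}
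$$
\mP\chi-\chi\le-\varphi\xi\le-\psi+\frac{\bar a}{2I}.
$$
Applying $\mP^n$ and summing over $n<m$ proves the first estimate.

The chain started at $v$ has the form $\ell_nv$, where $\ell_n$ is a delayed simple random walk that starts at $1$ and is absorbed at $0$. Note that $\psi(0)=0$. The mean number of sojourns of this walk at any $\ell\ge1$ is $2$, and a sojourn has mean length $1/\varphi(\ell v)$. Hence the time before the walk leaves $\{1,\dots,q-1\}$ contributes at most $2\sum_{\ell=1}^{q-1}a(\ell v)\le2q\bar a\le m\rho/q$ to the second sum. The walk leaves through $q$ with probability $1/q$. By the first estimate, the remaining time also contributes at most $m\rho/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By~\eqref{eq:arcs}, $I(\eps)=\frac1r\log\frac1\eps+O(1)$ and $\beta(\eps)\le r\eps$. To a large denominator $q$ we attach a time and a scale,
$$
m_q=\lceil240\,q^2I(1/q)\rceil,\qquad \eps_q=1/\lceil C_*\,q\,I(1/q)\rceil .
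$$
The constant $C_*$ is chosen so that, for all large $q$,
\begin{equation}\label{eq:choice}
\eps_q\le\frac1{4q},\qquad C_1\,q\,I(1/q)\,r\eps_q\le\frac12,\qquad \frac{2r\eps_qm_q}{q}\le\frac1{10}.
\end{equation}
Apply Lemma~\ref{l:gaps} with $\eps=\eps_q$. Using $W\le r\eps_qV$ and letting $n\to\infty$, we find $\eps_qN(\eps_q)\le2/q$. Therefore
\begin{equation}\label{eq:kappa}
\kappa:=\liminf_{q\to\infty}\frac{N(\eps_q)}{I(1/q)}<\infty,
\end{equation}
where $q$ runs over the denominators. We are going to show that $\kappa\le\frac23\kappa$.

Fix $\delta=1/R$ with an integer $R\ge4$. For nonempty $S\subset\Sc$ put
$$
\Psi(S)=\frac{|S+[0,\delta]|}{\delta}-1,\qquad\text{and let}\quad \psi(z)=\min\Bigl(\frac{\|z\|}{\delta},1\Bigr).
$$
The function $\Psi$ increases with $S$, and $\Psi(\{x,y\})=\psi(x-y)$. Also
\begin{equation}\label{eq:sub}
\Psi(S\cup S')\le\Psi(S)+\Psi(S')\qquad\text{if } S\cap S'\ne\emptyset,
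\end{equation}
because the two thickened sets then share an arc of length $\delta$. In particular, the value of $\Psi$ on $K$ points is bounded by a sum of $K-1$ values of $\psi$. For $K$ much larger than $R$, the next lemma gains a factor of two over this bound.

\begin{Lm}\label{l:half}
For any points $y_1,\dots,y_K\in\Sc$,
$$
\Psi(\{y_1,\dots,y_K\})\le\frac{K+R}{2K^2}\sum_{i,j=1}^K\psi(y_i-y_j).
$$
\end{Lm}

\begin{proof}
Partition the circle into $R$ half-open arcs of length $\delta$, and rotate the partition uniformly at random. The mean number of arcs meeting a set $S$ is $\Psi(S)+1$. In particular, $y_i$ and $y_j$ are separated with probability $\psi(y_i-y_j)$. Suppose that the points fall into $k\le\min(K,R)$ arcs, with multiplicities $n_1,\dots,n_k\ge1$. The number of separated ordered pairs is
\begin{align*}
K^2-\sum n_i^2&\ge K^2-(K-k+1)^2-(k-1)\\
&=(k-1)(2K-k)\ge(k-1)\frac{2K^2}{K+R},
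\end{align*}
since $(2K-k)(K+k)\ge2K^2$. Now take expectations.
\end{proof}

\begin{Lm}\label{l:arc}
For every closed arc $J$ and every $n\ge0$,
$$
\E\Psi(G^n(J))\le|J|\Bigl(\frac1\delta+r\sum_{i=0}^{n-1}\mP^i\psi(v)\Bigr).
$$
\end{Lm}

\begin{proof}
For $n=0$ this is clear. For $n\ge1$, the set $\partial A+u_1$ has on average $r|J|$ points in $J$, and almost surely misses its endpoints. These points cut $J$ into subarcs, which $g_{u_1}$ alternately fixes and moves by $v$. So $g_{u_1}(J)$ is covered by a chain of closed arcs of total length $|J|$, in which each cut point $x$ supplies points $x$ and $x+v$ of two consecutive arcs. Apply the remaining $n-1$ maps and use~\eqref{eq:sub}. The arcs are estimated by induction, and each pair $\{x,x+v\}$ adds $\mP^{n-1}\psi(v)$ to the conditional expectation.
\end{proof}

We use Lemma~\ref{l:two} with $m=m_q$ and $a=\psi/\varphi$. By~\eqref{eq:arcs}, the function $a$ extends to a Lipschitz function on the circle, and $\int a\le2(I(\delta)+C)$ with $C$ independent of~$\delta$. The choice of $m_q$ gives, for fixed $\delta$ and $q\to\infty$,
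\begin{equation}\label{eq:rho}
\rho\le\frac{11}{10}\cdot\frac{I(\delta)+C+o(1)}{I(1/q)} .
\end{equation}

Divide the circle into closed arcs of length $\eps_q$. Let $J_1,\dots,J_K$ be those that meet $Y_n$, and let $x_1,\dots,x_K$ be their left endpoints. Thus $\E K=N_n(\eps_q)$. Write $Y_{n+j}=\widetilde G^j(Y_n)$, where $\widetilde G^j$ is independent of $Y_n$ and has the law of $G^j$. By~\eqref{eq:sub},
$$
\Psi(Y_{n+j})\le\Psi\bigl(\{\widetilde G^j(x_1),\dots,\widetilde G^j(x_K)\}\bigr)+\sum_{i=1}^K\Psi(\widetilde G^j(J_i)).
$$
Take the expectation given $Y_n$, and average over $0\le j<m_q$. By Lemmas~\ref{l:half} and~\ref{l:two}, the first term on the right gives at most $(K+R)\rho/2$. By Lemmas~\ref{l:arc} and~\ref{l:two} and by~\eqref{eq:choice}, each term of the sum gives at most $\eps_q/\delta+\rho/10$. Since $\E\Psi(Y_{n+j})\ge N(\delta)-1$, taking full expectations and letting $n\to\infty$ yields
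$$
N(\delta)-1\le\frac35\,\rho\,N(\eps_q)+\frac{R\rho}{2}+\frac{\eps_qN(\eps_q)}{\delta}.
$$
Now let $q\to\infty$ along a sequence realizing~\eqref{eq:kappa}. The last two terms tend to zero. As $\frac35\cdot\frac{11}{10}<\frac23$, estimate~\eqref{eq:rho} gives
\begin{equation}\label{eq:self}
N(\delta)-1\le\tfrac23\,\kappa\,(I(\delta)+C).
\end{equation}

This holds for every $\delta=1/R$, $R\ge4$, and so for $\delta=\eps_q$. Since $I(\eps_q)/I(1/q)\to1$ and $I(1/q)\to\infty$, we conclude that $\kappa\le\frac23\kappa$. By~\eqref{eq:kappa}, $\kappa=0$. Then~\eqref{eq:self} gives $\E\Psi(X)\le N(\delta)-1\le0$. But $\Psi$ is positive on every set with at least two points, so $X$ is almost surely a single point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
We begin with the lower bound in~\eqref{eq:tail}. Let $p=\P(\diam Y_n>\delta)$, and let $\psi$ be the indicator of $\{\|z\|>\delta\}$. Then $\mP^n\psi\le p$ everywhere. For $\|z\|\le\delta$ we also have $\mP^n\psi(z)\le n\varphi(z)$, because the chain has to jump at least once. By~\eqref{eq:P}, the measure $dz/\varphi(z)$ is invariant. Split the integral below at $\|z\|=c_0/n$, where $c_0=I(1/4)/2<1$:
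$$
2I(\delta)\le\int\frac{\psi}{\varphi}=\int\frac{\mP^n\psi}{\varphi}\le2c_0+2C_0\,p\,I(c_0/n).
$$
Since $2c_0\le I(\delta)$ and $I(c_0/n)\le CI(1/n)$, the lower bound follows.

We turn to the upper bound. By~\eqref{eq:K} and the inequality $q_{k+2}\ge2q_k$, there is an integer $M_0$ such that
\begin{equation}\label{eq:many}
[2^{t+3},2^{M_0t}]\ \text{ contains at least $t$ denominators, for each integer } t\ge1 .
\end{equation}

\begin{Lm}\label{l:few}
There is $C_2\ge1$ such that $N_n(2^{-t})<16$ for all integers $n\ge4$ and $t\ge1$ with $C_2I_t<I(1/n)$.
\end{Lm}

\begin{proof}
Let $Y=Y_\tau$ be as in Lemma~\ref{l:gaps}, and put
$$
V_j=\P(Y\cap[0,2^{-j}]\ne\emptyset),\qquad \nu_j=2^jV_j,\qquad D_j=\E\diam(Y\cap[0,2^{-j}]).
$$
Then $\nu_j\ge N_n(2^{-j})\ge1$, and $\nu_j$ is nondecreasing by~\eqref{eq:thick}.

Let $\eps=2^{-j}\le1/4$. If a point of an arc of length $\eps$ lies between two points of $Y$ in that arc, then it belongs to $\overline Y$ or to a complementary arc of length at most $\eps$. By~\eqref{eq:thick}, the union of $\overline Y$ and these complementary arcs has mean measure at most $2V_j-V_{j-1}$. Averaging over the position of the arc, we get $D_j\le\eps(2V_j-V_{j-1})=2\eps^2(\nu_j-\nu_{j-1})$. Hence
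\begin{equation}\label{eq:step}
\frac1{\nu_{j-1}}-\frac1{\nu_j}\ge\frac{D_j}{2V_j^2}.
\end{equation}

Put $M=4M_0$. We claim that if $\nu_t\ge16$ and $2^{Mt}\le n$, then
\begin{equation}\label{eq:block}
\frac{t}{s_{Mt}I_{Mt}}\le C\Bigl(\frac1{\nu_t}-\frac1{\nu_{Mt}}+t2^{-t/2}\Bigr).
\end{equation}
Because of the last term, we may assume that $t$ exceeds a large constant and that $s_{Mt}\le2^{t/2}$. Take a denominator $q$ from~\eqref{eq:many}. Then $q^4\le2^{Mt}\le n$ and $s_{Mt}\le q^{1/2}$. Concavity gives $\beta(d)\le s_{Mt}(d+2^{-Mt})\le s_{Mt}d+q^{-3}$ for all $d\ge0$. Since $I(1/q)\le\log q$ and $q$ is large, Lemma~\ref{l:gaps} implies
\begin{equation}\label{eq:VD}
V_j\le\frac3{2q}+C_1\,q\,I(1/q)\,s_{Mt}D_j\qquad\text{whenever } 2^{-j}\le\frac1{4q}.
\end{equation}
For $j=\lceil2\log_2q\rceil\le Mt$ we have $D_j\le q^{-2}V_j$, and~\eqref{eq:VD} gives $V_j\le3/q$. So the first index $j=j(q)$ with $V_j\le4/q$ is at most $Mt$. It exceeds $t$, because $V_j\ge2^{-j}$. For this index, $V_j\ge V_{j-1}/2>2/q$ and $2^{-j}=V_j/\nu_j\le1/(4q)$. Thus the last term in~\eqref{eq:VD} is at least $1/(2q)$, and
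$$
\frac{D_j}{2V_j^2}\ge\frac1{64\,C_1I(1/q)\,s_{Mt}}\ge\frac{c}{s_{Mt}I_{Mt}} .
$$
An interval $(2/V_j,4/V_j]$ contains at most two denominators, so $j(q)$ takes at least $t/2$ values. Summing~\eqref{eq:step} over $t<j\le Mt$ proves~\eqref{eq:block}.

Suppose now that $\nu_t\ge16$, and let $k\ge0$ be the least integer with $2^{M^{k+1}t}>n$. Since $s_j$ is nondecreasing, the left side of~\eqref{eq:block} is at least $M^{-2}\log(I_{M^2t}/I_{Mt})$. Add the inequalities~\eqref{eq:block} for $t,Mt,\dots,M^{k-1}t$. The sum of their right sides is bounded by a constant, so $I_{M^{k+1}t}\le CI_{Mt}$. Hence $I(1/n)\le I_{M^{k+1}t}\le CMI_t$, which proves the lemma.
\end{proof}

Let $0<\delta\le1/4$ and $\Lambda=I(1/n)/C_2$. We show that
\begin{equation}\label{eq:2n}
\P(\diam Y_{2n}>\delta)\le CI(\delta)/\Lambda .
\end{equation}
We may assume that $\Lambda$ is large. Every index $t$ with $I_t<\Lambda$ satisfies $2^t\le n$, and the largest such index has $I_t\ge\Lambda-1$. The indices $i$ with $s_i>2^{i/4}$ contribute less than $6$ in total to any sum $I_t$. Consequently, there is $t$ with
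$$
\Lambda/2\le I_t<\Lambda,\qquad s_t\le2^{t/4},\qquad 2^t\le n .
$$
In particular, $t\ge\Lambda/2$ is large. Put $m=\lfloor2^{t/2}\rfloor$. Applying~\eqref{eq:many} to $\lfloor t/(5M_0)\rfloor$, choose a denominator $q$ with $2^{t/(5M_0)}\le q\le2^{t/5}$. Then $I(1/q)\ge c\Lambda$ and $q^2/m\le C/\Lambda$.

If $\delta\le4/q$, then $I(\delta)\ge c\Lambda$ and~\eqref{eq:2n} is trivial. Otherwise, apply Lemma~\ref{l:two} to the indicator $\psi$ of $\{\|z\|>\delta/4\}$, with $a(z)=C_0/\beta(\|z\|)$ on this set and $a=0$ elsewhere. By~\eqref{eq:I} we have $\bar a\le CI(\delta)$, and so $\rho\le CI(\delta)/\Lambda$.

Divide the circle into closed arcs of length $2^{-t}\le\delta/4$. Let $J_1,\dots,J_K$ be those that meet $Y_n$, with left endpoints $x_i$. By Lemma~\ref{l:few}, $\E K<16$. Under the subsequent maps, each arc moves rigidly until it meets a discontinuity. This happens within $m$ steps with probability at most $m\beta(2^{-t})\le2^{-t/4}$. If all the arcs move rigidly and $\diam Y_{n+j}>\delta$, then the images of $x_1$ and of some $x_i$ are more than $\delta/4$ apart. Therefore
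$$
\P(\diam Y_{2n}>\delta)\le\frac1m\sum_{j=0}^{m-1}\P(\diam Y_{n+j}>\delta)\le16\,(2^{-t/4}+\rho),
$$
and~\eqref{eq:2n} follows.

By monotonicity in $n$ and by~\eqref{eq:I}, this gives the upper bound in~\eqref{eq:tail} for all $0<\delta\le1/4$. Integrating it in $\delta$ gives the upper bound in~\eqref{eq:mean}. The lower bound in~\eqref{eq:mean} follows from~\eqref{eq:tail} with $\delta=1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
(i) Let $A$ be the union of $(0,1/2)$ and of open arcs of lengths $2^{-j}/100$, $j\ge1$, whose centers are dense. Then
$$
2\|z\|-\frac1{50}\le\varphi(z)\le2\|z\|+2\sum_j\min(\|z\|,2^{-j})\le C\|z\|\log\frac1{\|z\|}.
$$
The upper bound gives~\eqref{eq:div}. The lower bound excludes symmetries, because a nontrivial subgroup of $\Sc$ has an element with $\|z\|\ge1/3$. Since $A$ is open and dense, induction shows that every $Y_n$ contains an open arc, and so meets $A+u_{n+1}$. With probability at least $1-|A|>0$ it also meets the complement of $A+u_{n+1}$. In that case $\diam Y_n+\diam Y_{n+1}\ge\|v\|$. Hence $\E\diam Y_n$ does not tend to zero.

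\smallskip
(ii) In this construction we also allow rational angles. Let
$$
B_0=[0,\tfrac18)\cup[\tfrac12,\tfrac58),\qquad B_n=g_{u_n}^{-1}(B_{n-1}).
$$
Then $\P(B_n\ne\emptyset)=\P(Y_n\cap B_0\ne\emptyset)=\E|B_0-Y_n|$, where $B_0-Y_n$ is the set of differences. For a uniformly synchronizing system this tends to $|B_0|=1/4$. We will keep it above $1/2$.

A set other than $\emptyset$ and $\Sc$ is \emph{dyadic of mesh} $\eta=2^{-i}$ if it is a union of cells $[j\eta,(j+1)\eta)$. Call a triple $(A,v,n)$, with $A$ dyadic and $v$ rational, \emph{good} if with probability greater than $1/2$ the set $B_n$ contains $J+\Z v$ for some arc $J$ of positive length. The triple $([0,\frac12),\frac12,0)$ is good.

A good triple is stable in the following sense. Given $u_1,\dots,u_n$, only finitely many trajectories of $g_{u_1}\circ\dots\circ g_{u_n}$ hit $\partial A+u_i$ at the step $g_{u_i}$, or end in $\partial B_0$. After shrinking $J$, all trajectories from $J+\Z v$ keep a positive distance from these points. Hence there are $\theta>0$, an event $\mathcal E$ with $\P(\mathcal E)>1/2$, and a random arc $J$ of length $\theta$, the last two determined by $u_1,\dots,u_n$, such that
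\begin{equation}\label{eq:stable}
J+\Z v\subset B'_n\quad\text{on }\mathcal E .
\end{equation}
Here $B'_n$ is built from any pair $(A',v')$ such that $\|v'-v\|\le\theta$ and $A'\triangle A$ lies in the $\theta$-neighborhood of $\partial A$.

\begin{Lm}\label{l:good}
Let $(A,v,n)$ be good, with mesh $\eta$ and with $\theta$ as above. Let $b<\min(\theta,\eta/16)$ be a power of $1/2$, and let $U=\partial A+[-b,b)$. For every rational $v'\ne v$ close enough to $v$ there is a good triple $(A',v',n')$, with $n'>n$ and mesh $\eta'\le b$, such that $A'\triangle A\subset U$ and
\begin{equation}\label{eq:rough}
\varphi_{A'}(z)\ge|U|/4\qquad\text{for }\|z\|\ge\eta' .
\end{equation}
\end{Lm}

\begin{proof}
Fix $\ell_0$ with $\P(\mathcal E)\bigl(1-(1-|U|)^{\ell_0}\bigr)>1/2$. Let $v'$ be so close to $v$ that $\ell_0\|v'-v\|<\theta/3$ and the order $q'$ of $v'$ in $\Sc$ exceeds $\ell_0$. Consider the segments $\Sigma(x,\ell)=\{x+v',\dots,x+\ell v'\}$. By~\eqref{eq:stable}, on $\mathcal E$ we have $\Sigma(x,\ell_0)\subset B'_n$ for all $x$ in the middle third of $J$. For the pair $(A',v')$ and $\ell\ge1$,
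$$
g_u^{-1}\Sigma(x,\ell)\supset\Sigma(x-\alpha v',\,\ell+\alpha-\alpha'),\qquad
\alpha=\Ind_{A'}(x-u),\quad\alpha'=\Ind_{A'}(x+\ell v'-u).
$$
This defines an evolution of pairs $(x,\ell)$, driven by $u_{n+1},u_{n+2},\dots$. We stop it when $\ell$ reaches $0$ or $q'$. We call $x-u$ and $x+\ell v'-u$ the \emph{tested points}.

Define the \emph{ideal} evolution in the same way, but with $A\cup U$ in the formula for $\alpha$ and $A\setminus U$ in the formula for $\alpha'$. Its increments of $\ell$ belong to $\{0,\pm1\}$ and have conditional mean $|U|$. So it stops almost surely, $(1-|U|)^\ell$ is a supermartingale, and the probability of stopping at $0$ is at most $(1-|U|)^{\ell_0}$. Let $x_*$ be the midpoint of $J$. Let $\mathcal E'\subset\mathcal E$ be the event that the ideal evolution of $(x_*,\ell_0)$ stops at $q'$ by time $n'$. We fix $n'$ so large that $\P(\mathcal E')>1/2$.

For almost every $(u_i)\in\mathcal E'$, the tested points of this evolution avoid $\partial A\cup\partial U$. Hence all starting points near $x_*$ produce the same values of $\alpha,\alpha'$. The tested points are also almost surely distinct: those at different times lie in different cosets of $\Z v'$, and those at the same time differ by $\ell v'\ne0$.

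Now choose $A'$ at random. It agrees with $A$ outside $U$, and each cell of length $\eta'$ in $U$ is included independently with probability $1/2$. Fix a sequence $(u_i)$ as above and an integer $K$. Choose $K$ starting points near $x_*$ whose ideal tested points are all distinct. For small $\eta'$ the tested points lie in different cells. Then, independently for each of the $K$ starting points, the true evolution coincides with the ideal one with probability at least $4^{-n'}$. If it does for some $x$, then it does for all points of an arc $J'$ with left endpoint $x$. The set $J'+\Z v'$ is invariant under all the maps $g_u$, so in this case it is contained in $B'_{n'}$. Since $K$ is arbitrary, Fatou's lemma shows that the joint probability, in $A'$ and $(u_i)$, that $B'_{n'}$ contains such a set has lower limit at least $\P(\mathcal E')$ as $\eta'\to0$.

For $z\in\eta'\Z\setminus\{0\}$, the mean of $\varphi_{A'}(z)$ is at least $|U|/2$, and changing one cell changes this value by at most $2\eta'$. The bounded differences inequality~\cite{McD} gives $\P(\varphi_{A'}(z)<|U|/4)\le\exp(-|U|^2/(32\eta'))$. The function $\varphi_{A'}$ is affine between consecutive points of $\eta'\Z$. By a union bound, \eqref{eq:rough} holds with probability tending to one. For small $\eta'$, Fubini's theorem now provides a set $A'$ that satisfies~\eqref{eq:rough} and makes the triple good.
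\end{proof}

Starting from $(A_1,v_1,n_1)=([0,\frac12),\frac12,0)$, apply Lemma~\ref{l:good} repeatedly. We obtain good triples $(A_k,v_k,n_k)$ with parameters $\eta_k,\theta_k,b_k$, where $\eta_1=1/2$. Let $r_k=\#\partial A_k$. At each step we choose $b_k$ so small that
$$
2b_k<\theta_k,\qquad \log\frac{\eta_k}{16b_k}\ge r_k,\qquad 32\,r_kb_k\le r_{k-1}b_{k-1}\ \ (k\ge2).
$$
We then choose $v_{k+1}\ne v_k$ so close to $v_k$ that $v=\lim v_k$ is irrational and $\|v-v_k\|\le\theta_k$ for all $k$. Let $A=\liminf A_k$.

Since $b_{k+1}\le b_k/16$, both $A\triangle A_k$ and $\partial A$ lie in the closed $2b_k$-neighborhood of $\partial A_k$. By~\eqref{eq:stable}, the pair $(A,v)$ has $\P(B_{n_k}\ne\emptyset)>1/2$ for every $k$. So it is not uniformly synchronizing. The same inclusions give
$$
\beta_A(\eps)\le r_k(\eps+4b_k),\qquad |\varphi_A-\varphi_{A_k}|\le8r_kb_k .
$$
We have $\varphi_{A_k}(\eps)=r_k\eps$ on $[0,\eta_k]$, and $\varphi_{A_{k+1}}\ge r_kb_k/2$ on $[\eta_{k+1},1/2]$ by~\eqref{eq:rough}. Therefore
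\begin{align*}
\tfrac12r_k\eps&\le\varphi_A(\eps)\le\beta_A(\eps)\le\tfrac54r_k\eps&&\text{for }16b_k\le\eps\le\eta_k,\\
\tfrac14r_kb_k&\le\varphi_A(\eps)\le\beta_A(\eps)\le20\,r_kb_k&&\text{for }\eta_{k+1}\le\eps\le16b_k .
\end{align*}
These ranges cover $(0,1/2]$, and $\beta_A(0)\le4r_kb_k\to0$. So $A$ is regular with $C_0=80$. Each range of the first kind contributes at least $4/5$ to the integral of $1/\varphi_A$, which proves~\eqref{eq:div}.
\end{proof}

\end{document}
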